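\documentclass{amsart}

\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\R{\mathbb{R}}
\def\M{\mathbb{M}}
\def\Lie{\mathcal{L}}

\begin{document}

\title[Totally umbilical hypersurfaces of products]{Totally umbilical hypersurfaces of products:\\ a proof by one identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Souam and Van der Veken showed that $\M^n\times\R$ contains a totally umbilical hypersurface which is neither vertical nor horizontal exactly when $\M^n$ is locally a warped product over an interval. We obtain both implications, together with the description of the hypersurfaces, from a single Lie derivative computed on the hypersurface. The same approach gives a short proof of their criterion for totally geodesic surfaces in three-manifolds with a unit Killing field.
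\end{abstract}

\keywords{totally umbilical, totally geodesic, height function, Killing field, warped product}

\maketitle

\section{Introduction}

The totally umbilical surfaces of $\mathbb{S}^2\times\R$ and $\mathbb{H}^2\times\R$ were classified in \cite{ST} and \cite{V}. Souam and Van der Veken \cite[Theorem 1]{SV} then treated the product of an arbitrary Riemannian manifold $\M^n$ with an interval $I$. Their theorem answers two questions about totally umbilical hypersurfaces of $\M^n\times I$ which are neither vertical nor horizontal.
\begin{enumerate}
\item What does the presence of such a hypersurface impose on $\M^n$?
\item How are all such hypersurfaces constructed?
\end{enumerate}
Locally, $\M^n$ must be a warped product, and the hypersurfaces are graphs given by one integration.

In \cite{SV}, the first answer is reached by building a closed conformal field on $\M^n$, integrating its orthogonal distribution and applying a curvature identity. The second takes a separate computation with the connection of a warped product, followed by the integration of a second order differential equation. Another proof is due to de Lima and dos Santos \cite{LS}. They invoke \cite[Theorem 6]{LR} to write the hypersurface as a graph over a family of parallel hypersurfaces, compute its principal curvatures and solve a linear differential equation. They then quote a further result to pass from isoparametric totally umbilical families to warped products.

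The proof given here stays on the hypersurface and uses the height $t$ as a coordinate. Any hypersurface which is neither vertical nor horizontal has an induced metric of the form $dt^2/\rho+\rho\,k_t$. With this normalization the Leibniz rule gives identity \eqref{key} below, which shows that the hypersurface is totally umbilical precisely when $\rho$ depends only on $t$ and $k_t$ does not depend on $t$. Subtracting $dt^2$ answers the first question, and adding it back answers the second. No structure theorem is quoted, and we need neither the Frobenius theorem, nor curvature, nor connection coefficients, nor a differential equation for the profile curve.

Some ingredients are known. Lemma \ref{lem1} is standard; for products it is the symmetrized first formula of \cite[Lemma 1]{SV}. Identity \eqref{key} is a form of the computation behind Brinkmann's theorem, by which a function with Hessian proportional to the metric produces a warped product near its regular points \cite{B}; see \cite[Section 4.3]{P} for a treatment by Lie derivatives. In the Lorentzian setting, Guti\'errez and Olea \cite{GO} observed that timelike totally umbilical hypersurfaces of generalized Robertson--Walker spaces are again such spaces. Formula \eqref{graph} appears in \cite{LS} and, in arc length form, in \cite{SV}. Our contribution is the reduction of the theorem to \eqref{key} and the relation \eqref{subtract} between the two metrics.

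The main theorem is proved in Section \ref{sec-product}. Section \ref{sec-killing} uses the same two preliminary lemmas to reprove \cite[Theorem 2]{SV}. The later rigidity and global results of \cite{SV} are not discussed.

\section{Preliminaries}

Everything is smooth and $n\geq 2$. Neighborhoods are shrunk whenever necessary. Products of one-forms are symmetric, so that $2\alpha\beta=\alpha\otimes\beta+\beta\otimes\alpha$. We say that $\M^n$ is a \emph{warped product near} $p$ if a neighborhood of $p$ is isometric to $(J\times F,\ dr^2+f(r)^2k)$, where $J$ is an open interval, $f>0$, and $(F,k)$ is a connected Riemannian manifold of dimension $n-1$.

Let $\Sigma$ be a hypersurface of a Riemannian manifold with metric $\langle\,,\rangle$ and connection $\widetilde\nabla$. We write $g$ and $\nabla$ for the induced metric and connection, $N$ for a unit normal, and $h(X,Y)=-\langle\widetilde\nabla_XN,Y\rangle$ for the second fundamental form. Thus $\Sigma$ is \emph{totally umbilical} if $h$ is pointwise a multiple of $g$, and \emph{totally geodesic} if $h=0$.

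\begin{lemma}\label{lem1}
If an ambient Killing field $\xi$ splits along $\Sigma$ as $\xi=T+\nu N$, with $T$ tangent to $\Sigma$, then $\Lie_Tg=2\nu h$.
\end{lemma}

\begin{proof}
For tangent vectors $X,Y$ we have $\langle\widetilde\nabla_X\xi,Y\rangle=g(\nabla_XT,Y)-\nu h(X,Y)$. The left side is skew in $X,Y$, so symmetrizing gives the formula.
\end{proof}

The next standard fact serves only for the statements about surfaces.

\begin{lemma}\label{lem2}
Let $X_1,\dots,X_{m-1}$ be commuting, pairwise orthogonal Killing fields without zeros on an $m$-dimensional Riemannian manifold. Around each point there are coordinates $(x,y_1,\dots,y_{m-1})$ in which $X_i=\partial_{y_i}$ and the metric is $dx^2+\sum f_i(x)^2dy_i^2$.
\end{lemma}

\begin{proof}
Let $\gamma(x)$ be the integral curve, through the given point, of a unit field orthogonal to all the $X_i$. Moving $\gamma$ by their commuting flows gives coordinates with $X_i=\partial_{y_i}$. The metric has the stated form along $\gamma$, and its coefficients do not depend on the $y_i$ because the $X_i$ are Killing.
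\end{proof}

\section{Totally umbilical hypersurfaces of $\M^n\times I$}\label{sec-product}

Give $\M^n\times I$ the metric $g_{\M}+dt^2$ and let $\xi$ be the gradient of the height $t$, a parallel unit field. On a hypersurface $\Sigma$, the tangential part $T$ of $\xi$ is the gradient of $t|_\Sigma$. Put
$$\rho=\|T\|^2=1-\nu^2 .$$
The hypersurface is \emph{horizontal} where $\rho=0$ and \emph{vertical} where $\rho=1$.

Near a point where $0<\rho<1$, the projection to $\M^n$ identifies $\Sigma$ with an open subset of $\M^n$, and under this identification
\begin{equation}\label{subtract}
g_{\M}=g-dt^2 .
\end{equation}
Let $F$ be a small connected piece of the level set of $t|_\Sigma$ through the point. Since $dt(T/\rho)=1$, the flow of $T/\rho$ identifies a neighborhood in $\Sigma$ with a product $J\times F$ whose first coordinate is $t$. The coordinate field $\partial_t=T/\rho$ is orthogonal to the levels and has squared length $1/\rho$. Calling $\rho\,k_t$ the metric induced on the level $t$, we therefore have
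\begin{equation}\label{form}
g=\frac{dt^2}{\rho}+\rho\,k_t,\qquad 0<\rho<1 .
\end{equation}
Here $\rho$ is a function on $J\times F$ and $k_t$ is a family of metrics on $F$. Umbilicity has not been used so far.

\begin{proposition}\label{prop1}
Let $\Sigma=J\times F$ be a hypersurface whose first coordinate is the height $t$ and whose induced metric has the form \eqref{form}. Then $\Sigma$ is totally umbilical if and only if $\rho$ depends only on $t$ and $k_t$ is independent of $t$.
\end{proposition}

\begin{proof}
By \eqref{form}, the gradient of $t$ is $T=\rho\,\partial_t$, and $\nu^2=1-\rho\neq0$. Denote the $t$-derivative by a dot and the differential along $F$ by $d_F$. Then $\Lie_T\,dt=d\rho=\dot\rho\,dt+d_F\rho$. For coordinates $y_i$ on $F$ we have $\Lie_T\,dy_i=0$, so $\Lie_Tk_t=\rho\,\dot k_t$. The Leibniz rule gives
$$\Lie_Tg=-\frac{\dot\rho}{\rho}\,dt^2+\frac2\rho\,dt\,(\dot\rho\,dt+d_F\rho)+\rho\dot\rho\,k_t+\rho^2\,\dot k_t ,$$
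which by Lemma \ref{lem1} reads
\begin{equation}\label{key}
2\nu h=\dot\rho\,g+\frac2\rho\,dt\,d_F\rho+\rho^2\,\dot k_t .
\end{equation}
The sum of the last two terms has no $dt^2$ component, so it is a multiple of $g$ only when it is zero. One of these terms involves only the products $dt\,dy_i$, and the other only the products $dy_i\,dy_j$. Hence $h$ is a multiple of $g$ if and only if $d_F\rho=0$ and $\dot k_t=0$.
\end{proof}

The following statement is \cite[Theorem 1]{SV}, together with the classification contained in its proof.

\begin{theorem}\label{theo1}
Let $(p,t_0)\in\M^n\times I$. There is a totally umbilical hypersurface through $(p,t_0)$, neither vertical nor horizontal at that point, if and only if $\M^n$ is a warped product near $p$. Near $(p,t_0)$, these hypersurfaces are exactly the graphs
\begin{equation}\label{graph}
t=t_0+\int_0^r\frac{f(u)}{\sqrt{1-f(u)^2}}\,du ,
\end{equation}
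where $g_{\M}=dr^2+f(r)^2k$ is any warped product expression near $p$ with $r(p)=0$ and $0<f<1$.

For $n=2$, such a surface exists if and only if $\M^2$ has a Killing field without zeros near $p$. Each such surface is invariant, near $(p,t_0)$, under a local one-parameter group of local isometries of $\M^2\times I$ acting trivially on the factor $I$.
\end{theorem}

\begin{proof}
Let $\Sigma$ be such a hypersurface. By Proposition \ref{prop1}, we have $\rho=\rho(t)$ and $k_t=k$ in \eqref{form}. Then \eqref{subtract} gives
$$g_{\M}=\frac{1-\rho(t)}{\rho(t)}\,dt^2+\rho(t)\,k=dr^2+f(r)^2k ,$$
where $f$ and the new coordinate $r=r(t)$ are defined by
$$f=\sqrt\rho,\qquad dr=\frac{\sqrt{1-f^2}}{f}\,dt,\qquad r(t_0)=0 .$$
So $\M^n$ is a warped product near $p$, and $\Sigma$ is the graph \eqref{graph}.

Conversely, let $g_{\M}=dr^2+f(r)^2k$ with $r(p)=0$. Replacing $(f,k)$ by $(cf,k/c^2)$ for a small constant $c>0$, if needed, we have $0<f<1$ near $p$. On the graph \eqref{graph} we may use $t$ as a coordinate in place of $r$, and
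$$g=dr^2+f^2k+dt^2=\frac{dt^2}{f^2}+f^2k .$$
This is \eqref{form}, with $\rho=f^2$ a function of $t$ and $k_t=k$. The graph is thus neither vertical nor horizontal, and it is totally umbilical by Proposition \ref{prop1}.

Finally let $n=2$. A Killing field without zeros makes $\M^2$ a warped product near $p$, by Lemma \ref{lem2}. In the other direction, a warped product metric is locally $dr^2+f(r)^2dy^2$, and $\partial_y$ is a Killing field without zeros. The maps $(r,y,t)\mapsto(r,y+a,t)$ are then local isometries which fix $t$ and preserve \eqref{graph}.
\end{proof}

\begin{remark}
For a fixed warped product, the rescalings $(cf,k/c^2)$ give a one-parameter family of graphs. In terms of the arc length $s$ of the profile curve, \eqref{graph} becomes $dt/ds=cf$, $dr/ds=\sqrt{1-c^2f^2}$. Up to the orientations of $r$ and $s$, this is the parametrization in \cite{SV}.
\end{remark}

\begin{remark}
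The ``non zero'' Killing field of \cite[Theorem 1]{SV} has to be understood as non-zero at $p$, as above. For example, at the vertex of a paraboloid of revolution the curvature has a strict maximum, so every local Killing field vanishes there. No surface as in the theorem passes over that point, despite the rotational symmetry.
\end{remark}

\begin{remark}
For $n=2$ the invariance extends to every oriented piece of $\Sigma$ which is a graph over an open set $U\subset\M^2$, horizontal points included. Let $T^\perp$ be $T$ rotated by a right angle in $\Sigma$. It is horizontal and projects to a field $K$ on $U$. Where $T\neq0$, formula \eqref{form} with $k_t=dy^2$ shows that $K=\pm\partial_y$, while $K=0$ where $T=0$. So $K$ satisfies the Killing equation on a dense open subset of $U$, hence on $U$, and its horizontal lift is tangent to the graph.
\end{remark}

As in \cite{SV}, a conformal change carries the result to warped ambient spaces.

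\begin{corollary}
The existence criterion of Theorem \ref{theo1} also holds for every metric $dt^2+\omega(t)^2g_{\M}$ on $\M^n\times I$ with $\omega>0$.
\end{corollary}

\begin{proof}
With $ds=dt/\omega$ this metric is $\omega^2(ds^2+g_{\M})$. Being totally umbilical, vertical or horizontal depends only on the conformal class of the ambient metric.
\end{proof}

\section{Totally geodesic surfaces in three-manifolds\\ with a unit Killing field}\label{sec-killing}

Now let $\xi$ be a unit Killing field on a Riemannian three-manifold $M$, which we orient locally. The endomorphism $\widetilde\nabla\xi$ is skew and takes values in the plane $\xi^\perp$. Hence $\widetilde\nabla_X\xi=\tau\,(X\times\xi)$ for some function $\tau$. With this notation, \cite[Theorem 2]{SV} is the following.

\begin{theorem}\label{theo2}
Let $p\in M$.
\begin{itemize}
\item[(1)] Some totally geodesic surface through $p$ is everywhere orthogonal to $\xi$ if and only if, near $p$, $M$ is the Riemannian product of a surface and an interval, with $\xi$ tangent to the interval.
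\item[(2)] Some totally geodesic surface through $p$ is everywhere tangent to $\xi$ if and only if $\tau$ vanishes along a geodesic arc through $p$ which is orthogonal to $\xi$ at $p$.
\item[(3)] These conditions are equivalent:
\begin{itemize}
\item[(i)] some totally geodesic surface through $p$ is neither orthogonal nor tangent to $\xi$ at $p$;
\item[(ii)] near $p$, $\xi$ is the sum of two commuting, mutually orthogonal Killing fields without zeros;
\item[(iii)] in suitable coordinates around $p$, $\xi=\partial_y+\partial_z$ and the metric is $dx^2+\sin^2\theta(x)\,dy^2+\cos^2\theta(x)\,dz^2$.
\end{itemize}
\end{itemize}
\end{theorem}

\begin{proof}
If a surface $\Sigma$ is transversal to $\xi$ at $p$, the flow of $\xi$, with time $z$, identifies a neighborhood of $p$ with $\Sigma\times(-\varepsilon,\varepsilon)$. The ambient metric does not depend on $z$, so it equals
\begin{equation}\label{ambient}
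g+2\,g(T,\cdot)\,dz+dz^2 .
\end{equation}

(1) If $T=0$, then \eqref{ambient} is a product metric. Conversely, the slices of a product are totally geodesic.

(2) Locally, the surfaces through $p$ tangent to $\xi$ are those swept out under the flow of $\xi$ by unit speed curves $\gamma$ through $p$ which are everywhere orthogonal to $\xi$. By invariance it suffices to examine $h$ along $\gamma$. There we take $N=\gamma'\times\xi$ and find
$$h(\xi,\xi)=0,\qquad h(\gamma',\xi)=\tau,\qquad h(\gamma',\gamma')=\langle\widetilde\nabla_{\gamma'}\gamma',N\rangle .$$
Since $\xi$ is Killing, every curve satisfies $\langle\gamma',\xi\rangle'=\langle\widetilde\nabla_{\gamma'}\gamma',\xi\rangle$. The acceleration of our curve is therefore a multiple of $N$, so $h=0$ exactly when $\gamma$ is a geodesic on which $\tau$ vanishes. The same formula shows that a geodesic orthogonal to $\xi$ at $p$ stays orthogonal to $\xi$.

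(3) Assume (i). By Lemma \ref{lem1}, $T$ is a Killing field of $\Sigma$, and $0<\|T\|<1$ near $p$. Lemma \ref{lem2} gives coordinates on $\Sigma$ with $T=\partial_w$ and $g=dx^2+\sin^2\theta(x)\,dw^2$. Completing the square turns \eqref{ambient} into
$$dx^2+\sin^2\theta(x)\,(dw+dz)^2+\cos^2\theta(x)\,dz^2 ,$$
and the substitution $y=w+z$ yields (iii). If (iii) holds, the Killing field $\partial_z$ is normal to the level surface of $z$ through $p$. That surface is totally geodesic by Lemma \ref{lem1} applied to $\partial_z$, and it is neither orthogonal nor tangent to $\xi$, so (i) holds. Finally, (iii) gives (ii) with the fields $\partial_y$ and $\partial_z$, and (ii) gives (iii) by Lemma \ref{lem2}, since $f_1^2+f_2^2=\|\xi\|^2=1$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{B} H. W. Brinkmann, \emph{Einstein spaces which are mapped conformally on each other}, Math. Ann. \textbf{94} (1925), 119--145.

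\bibitem{GO} M. Guti\'errez and B. Olea, \emph{Global decomposition of a Lorentzian manifold as a generalized Robertson--Walker space}, Differential Geom. Appl. \textbf{27} (2009), 146--156; arXiv:math/0701067.

\bibitem{LR} R. F. de Lima and P. Roitman, \emph{Helicoids and catenoids in $M\times\R$}, Ann. Mat. Pura Appl. \textbf{200} (2021), 2385--2421.

\bibitem{LS} R. F. de Lima and J. P. dos Santos, \emph{Totally umbilical hypersurfaces of product spaces}, arXiv:2101.00634.

\bibitem{P} P. Petersen, \emph{Riemannian Geometry}, 3rd ed., Graduate Texts in Mathematics 171, Springer, 2016.

\bibitem{ST} R. Souam and E. Toubiana, \emph{Totally umbilic surfaces in homogeneous 3-manifolds}, Comment. Math. Helv. \textbf{84} (2009), 673--704; arXiv:math/0604391.

\bibitem{SV} R. Souam and J. Van der Veken, \emph{Totally umbilical hypersurfaces of manifolds admitting a unit Killing field}, arXiv:1006.1261.

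\bibitem{V} J. Van der Veken, \emph{Higher order parallel surfaces in Bianchi--Cartan--Vranceanu spaces}, Results Math. \textbf{51} (2008), 339--359.

\end{thebibliography}

\end{document}
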